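\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\textbf{The defocusing Calogero--Moser derivative nonlinear Schr\"odinger equation with no condition at infinity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Cauchy problem for
\[
i\partial_t u+\partial_x^2u-2\Pi D(|u|^2)u=0,\qquad (t,x)\in\R\times\R,
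\]
globally in time for every datum in the uniformly local space $H^2_{\ul}(\R)$. No chirality, smallness, periodicity or behavior at infinity is assumed. The main estimate is the maximum principle
\[
\|u(t)\|_{L^\infty}\le C_k\Big(\|u_0\|_{L^\infty}+\big(|t|\,\|u_0^{(k)}\|_{L^\infty}^2\big)^{\frac1{4k-2}}\Big),\qquad k\ge2,
\]
whose rate of growth is optimal. It follows that almost periodic data in $H^2_{\ul}$ have global solutions which remain almost periodic in space. We also show that the supremum of $|u|$ does not increase in the zero dispersion limit, and we compute the limiting density.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the defocusing Calogero--Moser derivative nonlinear Schr\"odinger equation
\begin{equation}\label{CM}
i\partial_t u+\partial_x^2u-2\Pi D(|u|^2)u=0,\qquad u(0)=u_0 .
\end{equation}
Here $D=-i\partial_x$, and $\Pi=\mathbf 1_{[0,\infty)}(D)$ is the Szeg\H{o} projector, whose range in $L^2(\R)$ is the Hardy space $L^2_+$. Functions with nonnegative frequencies are called chiral.

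The equation goes back to Pelinovsky's work on internal waves \cite{Pe}. In \cite{GL}, G\'erard and Lenzmann developed its Lax pair on the Hardy space, mainly in the focusing case. Killip, Laurens and Vi\c{s}an \cite{KLV} proved global well-posedness in $L^2_+$ and an explicit formula of the kind found by G\'erard for the Benjamin--Ono equation \cite{Ge}. Scattering of decaying solutions is studied in \cite{Ch2,KLMV}. For non-chiral data in $H^s(\R)$ we refer to de Moura and Pilod \cite{dMP} and to Chapouto, Forlano and Laurens \cite{CFL}, and for periodic data to \cite{Ba1,CFL2}.

In \cite{Ch}, Chen proved global well-posedness on a constant background, namely in
\[
E=\{u\in X^2:|u|^2-1\in L^2\},\qquad X^2=\{u\in L^\infty: u',u''\in L^2\},
\]
and gave an explicit formula in the chiral part $E_+$ of $E$. Akahori, Badreddine, Ibrahim and Kishimoto \cite{ABIK} treated a more general equation in such Zhidkov spaces. Sun \cite{Su} studied the focusing equation in the chiral Zhidkov space.

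In these works the datum is periodic, or it or its derivative is square integrable. For a general bounded datum, already for a quasi-periodic one, the conserved integrals on the line are infinite, and energy can arrive from arbitrarily far away. This difficulty is common to dispersive equations. See Dodson, Soffer and Spencer \cite{DSS} for the cubic Schr\"odinger equation, and Deift's problem \cite{De} and the papers \cite{Ko,CKV} for the Korteweg--de Vries equation. To our knowledge, no global result for general bounded data was available for \eqref{CM}.

We work in the uniformly local spaces
\[
H^k_{\ul}=\Big\{u:\ \|u\|_{H^k_{\ul}}:=\sup_{x\in\R}\|u\|_{H^k(x,x+1)}<\infty\Big\},\qquad L^2_{\ul}=H^0_{\ul}.
\]
Thus $E\subset X^2\subset H^2_{\ul}$ and $C^k_b\subset H^k_{\ul}$, where $C_b^k$ is the space of functions with $k$ bounded continuous derivatives. For bounded $\rho$ we set $\Pi D\rho=\frac12(D+|D|)\rho$. The distribution $|D|\rho$ is defined by duality, since $|D|\varphi=O(x^{-2})$ for test functions $\varphi$. A \emph{solution} on an interval $I\ni0$ is a function $u\in L^\infty_{\loc}(I;H^1_{\ul})$ which satisfies \eqref{CM} in the sense of distributions. By interpolation between the local $H^1$ bound on $u$ and the local $H^{-1}$ bound on $\partial_tu$, a solution belongs to $C(I;L^\infty)$.

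\subsection{Main results}
Our first result removes every condition at infinity.

\begin{theorem}\label{thm:gwp}
For every $u_0\in H^2_{\ul}$, equation \eqref{CM} has a unique solution $u\in L^\infty_{\loc}(\R;H^1_{\ul})$.
\begin{enumerate}
\item[(i)] If $u_0\in H^k_{\ul}$ with $k\ge2$, then $u\in L^\infty_{\loc}(\R;H^{k-1}_{\ul})$ and
\begin{equation}\label{growth}
\|u(t)\|_{L^\infty}\le C\big(k,\|u_0\|_{H^k_{\ul}}\big)\,(1+|t|)^{\frac1{4k-2}} .
\end{equation}
In particular, \eqref{CM} defines a global flow on $C_b^\infty$.
\item[(ii)] Let $(u_0^n)$ be bounded in $H^2_{\ul}$. If $u_0^n\to u_0$ locally uniformly, then $u^n\to u$ locally uniformly on $\R^2$. If $u_0^n\to u_0$ uniformly, then $u^n\to u$ uniformly on $[-T,T]\times\R$ for every $T$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ap}
If $u_0\in H^2_{\ul}$ is almost periodic in the sense of Bohr, then so is $u(t)$ for every $t$, and its frequencies lie in the frequency module of $u_0$.
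\end{corollary}

No smallness or Diophantine condition is required. Whether such solutions are almost periodic in time is not decided here.

The key to Theorem \ref{thm:gwp} is a pointwise estimate, which we state in its scale invariant form.

\begin{theorem}[Maximum principle]\label{thm:max}
Let $k\ge2$ and $2\le p\le\infty$. Assume that $u_0\in L^\infty$ and $u_0^{(k)}\in L^p$, and set
\[
\Gamma(t)=\Big(|t|^{1-\frac2p}\,\|u_0^{(k)}\|_{L^p}^2\Big)^{\frac1{2k-1+2/p}} .
\]
Then, for every $t\ne0$ and every $\kappa>0$,
\begin{align}
\|u(t)\|_{L^\infty}^2&\le C_k\big(\|u_0\|_{L^\infty}^2+\Gamma(t)\big),\label{max1}\\
\|u(t)\|_{L^\infty}^2&\le(1+\kappa)\|u_0\|_{L^\infty}^2+C_{k,\kappa}\big(\Gamma(t)+|t|^{-1/2}\big).\label{max2}
\end{align}
\end{theorem}

For $p=2$ the bound does not depend on time. Hence every datum in $X^2$, for instance a smoothed step between two different amplitudes, has a global solution which is bounded on $\R^2$. For $p=\infty$ the estimate is a nonlinear effect. Under the linear Schr\"odinger flow, the data $\theta(x/t)\e^{-ix^2/4t}$ with $\theta\in C_c^\infty$, which are bounded in $C_b^\infty$, reach the size $t^{1/2}$ at time $t$. For \eqref{CM}, data in $C_b^\infty$ grow more slowly than any power of $t$, and the rate for each $k$ is exact.

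\begin{proposition}\label{prop:sharp}
For every $k\ge2$ there is $u_0\in C_b^k$ with
\[
\limsup_{t\to+\infty}\,t^{-\frac1{4k-2}}\|u(t)\|_{L^\infty}>0 .
\]
There is also $u_0\in C_b^\infty$ whose solution is unbounded on $\R^2$.
\end{proposition}

Finally we turn to the zero dispersion limit $\eps\to0^+$ of
\begin{equation}\label{CMeps}
i\partial_tu^\eps+\eps\partial_x^2u^\eps-2\Pi D(|u^\eps|^2)u^\eps=0,\qquad u^\eps(0)=u_0 .
\end{equation}
For $u_0\in L^2_+\cap L^\infty$, Badreddine \cite{Ba2} computed the weak $L^2$ limit of $u^\eps$ and proved that this limit is bounded by $\|u_0\|_{L^\infty}$. For $u_0\in E_+$, Chen \cite[Section 4]{Ch} showed that the Poisson integral of $u^\eps(t)$ converges pointwise in the upper half-plane. He left open the existence of a norm in which $u^\eps$ is bounded, and hence the existence of a weak limit. The supremum norm answers this question.

\begin{theorem}\label{thm:zd}
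Let $u_0\in H^2_{\ul}$ and $t\in\R$. Then
\begin{equation}\label{zd1}
\limsup_{\eps\to0}\|u^\eps(t)\|_{L^\infty}\le\|u_0\|_{L^\infty},
\end{equation}
and $|u^\eps(t)|^2$ converges weakly-$*$ in $L^\infty$ to
\begin{equation}\label{zd2}
x\longmapsto\operatorname{meas}\big\{\lambda\in\R:\ 0<\lambda<|u_0(x-2t\lambda)|^2\big\}.
\end{equation}
If $u_0\in X^2$, then
\[
\sup_{t\in\R}\|u^\eps(t)\|_{L^\infty}^2\le C\big(\|u_0\|_{L^\infty}^2+\eps^{3/4}\|u_0''\|_{L^2}^{1/2}\big).
\]
If $u_0\in E_+$, then $u^\eps(t)$ converges weakly-$*$ to the boundary value of the function obtained in \cite[Section 4]{Ch}.
\end{theorem}

Let us describe the method. The Lax flow conjugates multiplication by $x$ into $x+2tL_{u_0}$. This is the mechanism behind the explicit formulas of \cite{Ge,KLV,Ch}; see also the Galilean vector field in \cite{KLMV}. As in \cite{Ch}, we let the Lax operator act on all of $L^2(\R)$ and we truncate $u$ at infinity. In Section \ref{sec:explicit} this gives uniqueness and reduces all a priori bounds to a bound in $L^\infty$.

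The new step is Section \ref{sec:max}. We write $|u(t,x)|^2=\int(1-n)\,dy$, where $n\ge0$ is the normalized squared modulus of a generalized eigenfunction of $x+2tL_{u_0}$. This is a positive commutator identity in the spirit of Putnam \cite{Pu}. We then prove that $n$ is almost at least $1$ outside an interval of length about $\|u_0\|_{L^\infty}^2$. The argument involves only the initial datum, and the defocusing sign enters through the inequality $1-n\le1$.

We take one result on the Cauchy problem from the literature \cite{CFL} (see also \cite{dMP}):
\begin{itemize}
\item[(L)] For $u_0\in H^2(\R)$, equation \eqref{CM} has a solution in $C([-T,T];H^2(\R))$, where $T>0$ depends only on an upper bound for $\|u_0\|_{H^2}$.
\end{itemize}

\section{Preliminaries}
We write $\|\cdot\|_p$ for the $L^p(\R)$ norm, $\langle f,g\rangle=\int f\bar g$, $\langle y\rangle=(1+y^2)^{1/2}$, and $X$ for multiplication by $x$. The equation is invariant under translations, under $u\mapsto\bar u(-t,-x)$, and under the scaling
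\begin{equation}\label{scaling}
u\longmapsto\Lambda^{-1/2}u(t/\Lambda^2,x/\Lambda),\qquad\Lambda>0 .
\end{equation}

\subsection{Uniformly local spaces}
\begin{lemma}\label{lem:ul}
\begin{enumerate}
\item[(i)] For $m\ge1$, multiplication by $g\in H^m_{\ul}$ is bounded on $H^m$, and $\|g\|_{H^m_{\ul}}\simeq\sup_{\Im z=1}\|g/(x-z)\|_{H^m}$. Multiplication by $g\in L^2_{\ul}$ is bounded from $H^{3/4}$ to $L^2$. If $g_n$ is bounded in $L^2_{\ul}$ and tends to $0$ in $L^2_{\loc}$, then $\|g_nf\|_2\to0$ for all $f\in H^{3/4}$.
\item[(ii)] $\Pi D$ is bounded from $H^{m+1}_{\ul}$ to $H^m_{\ul}$ for $m\ge0$. If $\rho_n$ is bounded in $H^1_{\ul}$ and $\rho_n\to\rho$ locally uniformly, then $\Pi D\rho_n\to\Pi D\rho$ weakly in $L^2_{\loc}$. The convergence is strong if $\rho_n\to\rho$ in $H^1_{\loc}$.
\item[(iii)] If $\theta\in C_c^\infty(-2,2)$ and $\theta_\delta(x)=\theta(\delta x)$, then $\|[\theta_\delta,\Pi D]\rho\|_2\le C\delta^{1/2}\|\rho\|_\infty$.
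\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by summing Sobolev inequalities over unit intervals. For (ii), split $\rho$ with a cutoff and use that the kernel of $|D|$ is $-\pi^{-1}(x-y)^{-2}$ off the diagonal. In (iii), scaling reduces us to $\delta=1$. The commutator is bounded on $L^2$ because the symbol of $\Pi D$ is Lipschitz, and this handles $\rho\mathbf 1_{|x|<4}$. The rest of $\rho$ contributes $\theta\,\Pi D(\rho\mathbf 1_{|x|>4})$, which is bounded and compactly supported.
\end{proof}

\subsection{The Lax pair}
In the following operators, $u\Pi\bar u$ stands for $f\mapsto u\Pi(\bar uf)$, and similarly for the other products. For $u\in H^1_{\ul}$ we set, following \cite{GL,Ch},
\[
L_u=D+u\Pi\bar u,\qquad B_u=u'\Pi\bar u-u\Pi\bar u'+i(u\Pi\bar u)^2,\qquad A_u=D^2+2u\Pi D\bar u .
\]
The operator $L_u$ is self-adjoint on $L^2$ with domain $H^1$. The operator $B_u:H^1\to L^2$ is skew-symmetric, and $A_u:H^2\to L^2$ is symmetric. Expanding $L_u^2$ gives
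\begin{equation}\label{ABL}
-iA_u=B_u-iL_u^2 .
\end{equation}
If $m\ge1$ and $\|u\|_\infty+\|u\|_{H^{m-1}_{\ul}}\le K$, then $u\Pi\bar u$ is bounded on $H^j$ for $0\le j\le m-1$. By induction, $\operatorname{Dom}(L_u^m)=H^m$ and
\begin{equation}\label{equiv}
\|f\|_{H^m}\simeq_{K,m}\sum_{j\le m}\|L_u^jf\|_2 .
\end{equation}
Let $\mathcal N(u)=D^2u+2u\Pi D(|u|^2)$, so that \eqref{CM} reads $i\partial_tu=\mathcal N(u)$.

\begin{lemma}\label{lem:lax}
Let $u$ be Lipschitz in time with values in $C_b^m$ for every $m$, and let $r=\partial_tu+i\mathcal N(u)$. Then, on $H^1$,
\[
\partial_tL_u=[B_u,L_u]+r\Pi\bar u+u\Pi\bar r .
\]
\end{lemma}

\begin{proof}
Let $\rho=|u|^2$ and $V=\Pi D\rho$. The Leibniz rule gives
\begin{align*}
[D^2,u\Pi\bar u]+2[u\Pi D\bar u,D]&=(D^2u)\Pi\bar u-u\Pi(D^2\bar u),\\
[u\Pi D\bar u,u\Pi\bar u]&=u\Pi(D\rho)\Pi\bar u .
\end{align*}
We have $D\rho=V-\bar V$. Multiplication by $V$ preserves $L^2_+$; this is clear for compactly supported $\rho$, and follows in general by truncation. Hence $\Pi(D\rho)\Pi=V\Pi-\Pi\bar V$, and
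\[
[A_u,L_u]=\mathcal N(u)\Pi\bar u-u\Pi\overline{\mathcal N(u)} .
\]
It remains to note that $[B_u,L_u]=-i[A_u,L_u]$ by \eqref{ABL}.
\end{proof}

\section{Explicit formula and uniqueness}\label{sec:explicit}
In this section $u$ is a solution on a compact interval $I\ni0$. We put
\[
Y_t=X+2tL_{u_0}.
\]
This is a bounded perturbation of $X+2tD=\e^{itD^2}X\e^{-itD^2}$. It is therefore self-adjoint, and the Schwartz space $\mathcal S$ is a core for it.

\subsection{The propagator}
\begin{proposition}\label{prop:U}
There are unitary operators $U(t)$ on $L^2$, preserving $H^1$ and $H^2$, with $U(0)=\mathrm{Id}$ and
\begin{equation}\label{conj}
U(t)^*L_{u(t)}U(t)=L_{u_0},\qquad U(t)^*XU(t)=Y_t .
\end{equation}
For $f\in H^2$, the function $U(t)f$ is bounded in $H^2$, Lipschitz in $L^2$, and solves $i\partial_tU(t)f=A_{u(t)}U(t)f$.
\end{proposition}

\begin{proof}
Let $u_n$ be a mollification of $u$ in $x$, and let $r_n=\partial_tu_n+i\mathcal N(u_n)$. The linear terms cancel in $r_n$. By Lemma \ref{lem:ul}, $r_n$ is bounded in $L^\infty(I;L^2_{\ul})$ and $r_n(t)\to0$ in $L^2_{\loc}$. Thus the operators $R_n=r_n\Pi\bar u_n+u_n\Pi\bar r_n$ are uniformly bounded from $H^{3/4}$ to $L^2$ and tend strongly to $0$.

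Since $B_{u_n}$ is bounded on $L^2$ and on $H^1$, the equation $W_n'=B_{u_n}W_n$, $W_n(0)=\mathrm{Id}$, defines unitary operators which preserve $H^1$. By Lemma \ref{lem:lax}, for $f\in H^1$,
\begin{equation}\label{approxlax}
L_{u_n(t)}W_n(t)f=W_n(t)L_{u_n(0)}f+\int_0^tW_n(t)W_n(s)^*R_n(s)W_n(s)f\,ds .
\end{equation}
Gr\"onwall's inequality shows that $W_nf$ is bounded in $H^1$, hence uniformly Lipschitz in $L^2$. Every weak limit point $w$ solves $w'=B_uw$, $w(0)=f$, and belongs to $L^\infty(I;H^1)$. Such solutions conserve the $L^2$ norm. So $w$ is unique, and $W_n(t)f\to w(t)$ strongly in $L^2$, and then in $H^{3/4}$.

The map $W(t):f\mapsto w(t)$ extends to an isometry. It is unitary because the same construction, started at time $t$, gives its inverse. Passing to the limit in \eqref{approxlax} gives $L_{u(t)}W(t)=W(t)L_{u_0}$. We set
\[
U(t)=W(t)\,\e^{-itL_{u_0}^2}.
\]
By \eqref{ABL} and \eqref{equiv}, all the claims follow except the second identity in \eqref{conj}.

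For $h\ne0$ we have
\[
M_h:=h^{-1}\big(\e^{-ihx}A_u\e^{ihx}-A_u\big)=2D+h+2u\,m_h(D)\,\bar u,
\]
where $m_h(\xi)=h^{-1}((\xi+h)_+-\xi_+)\in[0,1]$ tends to $\mathbf 1_{\xi>0}$ for $\xi\ne0$. Let $f\in\mathcal S$ and $g\in H^2$. Differentiating $\langle\e^{ihx}Uf,Ug\rangle$ in time, we find
\[
U(t)^*\frac{\e^{ihx}-1}{ih}U(t)f=\frac{\e^{ihx}-1}{ih}f+\int_0^tU(s)^*\e^{ihx}M_h(s)U(s)f\,ds .
\]
As $h\to0$, the right side tends to $xf+2tL_{u_0}f$ in $L^2$. Hence $U(t)f\in\operatorname{Dom}X$, and $U(t)^*XU(t)=Y_t$ on the core $\mathcal S$.
\end{proof}

\subsection{The explicit formula}
\begin{proposition}\label{prop:formula}
Let $\Im z>0$ and $f_z=u_0/(x-z)\in H^1$. Then
\begin{equation}\label{formula}
\frac{u(t)}{x-z}=U(t)\Big[f_z-2t(Y_t-z)^{-1}L_{u_0}f_z\Big]=U(t)f_z-\frac{2t}{x-z}\,U(t)L_{u_0}f_z .
\end{equation}
If $u_0\in L^2$, then $u(t)=U(t)u_0$.
\end{proposition}

\begin{proof}
Take $\theta_\delta$ as in Lemma \ref{lem:ul}(iii), with $\theta(0)=1$. Then
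\[
(i\partial_t-A_u)(\theta_\delta u)=2\theta_\delta'u'+\theta_\delta''u+2u[\theta_\delta,\Pi D]|u|^2,
\]
and the right side is $O(\delta^{1/2})$ in $L^\infty(I;L^2)$. Pairing with $U(t)g$ for $g\in H^2$, we get
\[
\|\theta_\delta u(t)-U(t)(\theta_\delta u_0)\|_2\le C\delta^{1/2}.
\]
This proves the last claim. Next, by \eqref{conj},
\[
(X-z)^{-1}U(t)(\theta_\delta u_0)=U(t)(Y_t-z)^{-1}(\theta_\delta u_0).
\]
Since $\theta_\delta u_0=(Y_t-z)(\theta_\delta f_z)-2tL_{u_0}(\theta_\delta f_z)$ and $\theta_\delta f_z\to f_z$ in $H^1$, we obtain \eqref{formula} as $\delta\to0$.
\end{proof}

\subsection{Uniqueness and first a priori bounds}
\begin{proposition}\label{prop:unique}
Two solutions on $I$ with the same datum $u_0\in H^1_{\ul}$ coincide.
\end{proposition}

\begin{proof}
Let $U_1,U_2$ be the propagators of the solutions $u_1,u_2$. By \eqref{conj}, the unitary operator $U_1(t)U_2(t)^*$ commutes with $X$. It is therefore multiplication by a function $\omega(t,x)$ of modulus one. The bracket in \eqref{formula} depends only on $u_0$, so $u_1=\omega u_2$.

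By \eqref{conj} we also have $L_{u_1}\omega=\omega L_{u_2}$, while $(u_1\Pi\bar u_1)\omega=\omega(u_2\Pi\bar u_2)$. Hence $\omega$ commutes with $D$, so it depends only on $t$. It follows that $A_{u_1}=A_{u_2}$. For $f\in H^2$, the functions $U_1f$ and $U_2f$ now solve the same linear equation, which conserves the $L^2$ norm. Thus $U_1=U_2$ and $\omega=1$.
\end{proof}

\begin{lemma}\label{lem:apriori}
\begin{enumerate}
\item[(i)] Let $m\ge1$ and $u_0\in H^{m+1}_{\ul}$. Then $\sup_{t\in I}\|u(t)\|_{H^m_{\ul}}$ is bounded in terms of $m$, $|I|$, $\|u_0\|_{H^{m+1}_{\ul}}$ and $\sup_{t\in I}\|u(t)\|_\infty$.
\item[(ii)] There are absolute constants $c_0,C>0$ such that, if $\|u_0\|_{H^2_{\ul}}\le c_0$, then $\|u(t)\|_\infty\le C\|u_0\|_{H^2_{\ul}}$ for $t\in I\cap[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{conj} and \eqref{equiv}, bounds on $u(t)$ and $u_0$ in $L^\infty\cap H^{m-1}_{\ul}$ give a bound for $U(t)$ on $H^m$. The functions $f_z$ and $L_{u_0}f_z$ are bounded in $H^m$, uniformly for $\Im z=1$. The last expression in \eqref{formula} then bounds $u(t)$ in $H^m_{\ul}$. We conclude by induction on $m$.

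(ii) For $m=1$, $|t|\le1$ and $\|u_0\|_{H^2_{\ul}}\le1$, the same argument gives
\[
\|u(t)\|_\infty\le C\big(1+\|u(t)\|_\infty^2\big)\|u_0\|_{H^2_{\ul}} .
\]
Since $\|u(t)\|_\infty$ is continuous in $t$, the claim follows when $c_0$ is small.
\end{proof}

\section{The maximum principle}\label{sec:max}
This section is devoted to the following estimate. It is essential that $\delta$ depends neither on the support nor on the mass of $u_0$.

\begin{proposition}\label{prop:core}
For $k\ge2$ and $0<\kappa\le1$ there is $\delta=\delta(k,\kappa)\in(0,1]$ with the following property. Let $u$ be a solution on an interval containing $0$ and $t$, with $u_0\in C_c^\infty$. If $\Lambda>0$ satisfies
\begin{equation}\label{hyp}
\|u_0\|_\infty^2\le\Lambda,\qquad\delta\Lambda^2|t|\ge1,\qquad\sup_{x\in\R}\|u_0^{(k)}\|_{L^2(x,\,x+\Lambda|t|)}\le\delta\Lambda^k,
\end{equation}
then $\|u(t)\|_\infty^2\le(1+3\kappa)\Lambda$.
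\end{proposition}

By the symmetries of the equation, we may and do assume $t>0$ and $\Lambda=1$.

\subsection{A pointwise formula}
\begin{lemma}\label{lem:point}
Let $\eps=1/(2t)$. For almost every $x$, with $a(y)=u_0(x+2ty)$, there is $\Psi\in C^\infty(\R)$ such that
\begin{equation}\label{eigen}
(\eps D+y)\Psi+a\Pi(\bar a\Psi)=0,
\end{equation}
and such that $n:=\eps|\Psi|^2$ equals $1$ outside a compact set. Moreover, with $f=\bar a\Psi$, $f_+=\Pi f$ and $f_-=f-f_+$,
\begin{equation}\label{ident}
\Re(f_+\overline{f_-})=-\tfrac12|D|n,\qquad|u(t,x)|^2=\int_\R(1-n)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Since $U(t)$ is bounded on $H^1$, there is $\psi\in H^{-1}$ such that $(U(t)g)(x)=\langle g,\psi\rangle$ for all $g\in H^1$. By Proposition \ref{prop:formula}, $u(t,x)=\langle u_0,\psi\rangle$.

For $g\in C_c^\infty$, the function $U(t)(Y_t-x)g=(X-x)U(t)g$ vanishes at the point $x$. Hence $(Y_t-x)\psi=0$ in the sense of distributions, and $\psi$ is smooth by iteration. To the right of the support of $u_0$, this equation gives $\psi(y)=c(x)\e^{-i(y-x)^2/4t}$.

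Take $g\in C_c^\infty$ supported in that half-line and put $\tilde g=g\,\e^{iy^2/4t}$. Unitarity of $U(t)$ reads
\[
\int|c(x)|^2\,\big|\widehat{\tilde g}(x/2t)\big|^2dx=\|g\|_2^2=\frac1{4\pi t}\int\big|\widehat{\tilde g}(x/2t)\big|^2dx .
\]
Translating $\tilde g$ does not change $|\widehat{\tilde g}|$, so this holds for every $\tilde g\in C_c^\infty$. By density, $4\pi t|c(x)|^2=1$ for almost every $x$. The left half-line is treated in the same way.

Set $\Psi(y)=\sqrt{2\pi}\,\eps^{-1}\psi(x+2ty)$. Then \eqref{eigen} holds, $n=1$ near infinity, and $\hat f(0)=\int f=\sqrt{2\pi}\,\overline{u(t,x)}$. Let $h=f_+\overline{f_-}$, which belongs to $L^2_+$. By \eqref{eigen},
\[
n'=2\Im(\bar ff_+)=2\Im h,\qquad\text{so that}\qquad h=2i\,\Pi(\Im h)=\Pi D(1-n).
\]
Taking real parts gives the first identity in \eqref{ident}. Taking Fourier transforms gives, for $\xi>0$,
\[
\frac1{2\pi}\int_0^\xi\hat f(\xi')\,\overline{\hat f(\xi'-\xi)}\,d\xi'=\xi\,\widehat{(1-n)}(\xi).
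\]
We divide by $\xi$ and let $\xi\to0$ to obtain the second identity.
\end{proof}

It remains to bound $n$ from below outside $[-1-\kappa,\kappa]$. The two half-lines lead to the same system, namely
\begin{equation}\label{system}
Dw=-\eps^{-1/2}a\,\e^{iQ/\eps}F,\qquad|F|^2+\Re(\bar wDw)=\tfrac12|D|\big(|w|^2\big),
\end{equation}
together with
\begin{equation}\label{side}
F=\Pi f,\quad|f|\le\eps^{-1/2}|a||w|,\quad Q'=y+\tau(s-|a|^2),\quad\|a\|_\infty^2\le s,
\end{equation}
where $Q$ is real, $s$ is a constant and $\tau\in\{0,1\}$.

For the right half-line, take $Q=y^2/2$ and $w=\eps^{1/2}\e^{iQ/\eps}\Psi$. Then $|w|^2=n$ and $\bar wDw=-\bar ff_+$. So \eqref{system} and \eqref{side} hold with $\tau=0$ and $s=1$, by \eqref{eigen} and \eqref{ident}.

For the left half-line, write \eqref{eigen} as $(\eps D+y+|a|^2)\Psi=af_-$. Let $\tilde Q'=y+|a|^2$ and $\tilde w=\eps^{1/2}\e^{i\tilde Q/\eps}\Psi$. Then
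\[
D\tilde w=\eps^{-1/2}a\,\e^{i\tilde Q/\eps}f_-,\qquad|f_-|^2-\Re(\overline{\tilde w}D\tilde w)=\tfrac12|D|n .
\]
The reflection $y\mapsto-1-y$ changes $D$ into $-D$ and exchanges positive and negative frequencies. The reflected functions $\tilde w,\tilde Q,a,f$ therefore satisfy \eqref{system} and \eqref{side} with $\tau=1$ and $s=1$.

\subsection{The estimate on a dyadic interval}
Fix $\chi_0\in C_c^\infty(\frac12,2)$ with $\chi_0\ge0$ and $\sum_{j\in\mathbb Z}\chi_0(2^{-j}y)=1$ for $y>0$. We consider the averages
\[
\mu_N=\frac{\int\chi_0(y/N)\,w(y)\,dy}{\int\chi_0(y/N)\,dy},\qquad N>0 .
\]

\begin{lemma}\label{lem:block}
Let $k\ge2$ and $K\ge1$. There are $\sigma_0,C>0$, depending only on $k$ and $K$, with the following property. Let $a,f\in C_c^\infty$, and let $w\in C^\infty$ have modulus one outside a compact set. Assume \eqref{system} and \eqref{side} with $s\le K$. If
\[
\sigma:=\eps^{k-\frac12}\big(1+\|a^{(k)}\|_{L^2(0,8)}\big)\le\sigma_0,
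\]
then $|\mu_2-\mu_1|\le C\sigma|\mu_1|$.
\end{lemma}

\begin{proof}
We take $\sigma_0\le1$, so that $\eps\le1$. Fix $\theta\in C_c^\infty$ which is positive on $(\frac14,5)$ and zero elsewhere. Set
\[
S=\|\theta F\|_2+\|w/\langle y\rangle\|_2<\infty .
\]
The Cauchy integral formula gives $\Pi(f/(y+i))=(F+c)/(y+i)$ for some constant $c$. Thus $\|(F+c)/\langle y\rangle\|_2\le C\eps^{-1/2}S$ by \eqref{side}. Comparing with $\|\theta F\|_2$, we get $|c|\le C\eps^{-1/2}S$. Therefore
\begin{equation}\label{crude}
\|F/\langle y\rangle\|_2\le C\eps^{-1/2}S .
\end{equation}

\medskip\noindent\emph{Step 1: the coefficient has large positive frequencies.}
Let $\tilde\theta\in C_c^\infty(\frac18,8)$ be equal to $1$ on $[\frac14,5]$, and let $b=\tilde\theta a\,\e^{iQ/\eps}$. On the support of $b$, the function $q=Q'$ takes its values in
\[
[\tfrac18,8+K]=:[\xi_0-R_0,\xi_0+R_0].
\]
Put $R=R_0+\frac1{16}$. Choose $P\in C_c^\infty(\frac1{32},\infty)$ with $0\le P\le1$ and $P=1$ on $[\xi_0-R,\xi_0+R]$. We write $b=b_1+b_2$ with $b_1=P(\eps D)b$, and we claim that
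\begin{equation}\label{b12}
\|b_1\|_\infty\le C,\qquad\|b_2\|_2\le C\sigma\eps^{1/2}.
\end{equation}
The first bound follows from Young's inequality. For the second, let $|\xi-\xi_0|\ge R$. Integrating by parts $k$ times, we obtain
\[
\hat b(\xi/\eps)=\eps^k\sum_{m=k}^{2k}\int\e^{-i\xi y/\eps}\,\frac{c_m(y)}{(q(y)-\xi)^m}\,dy .
\]
Here $c_m$ does not depend on $\xi$. It is $\e^{iQ/\eps}$ times a linear combination of products $(\tilde\theta a)^{(j_0)}q^{(j_1)}\cdots q^{(j_r)}$ with $j_0+\dots+j_r=k$ and $j_1,\dots,j_r\ge1$. Since $a$ is bounded, the Gagliardo--Nirenberg inequalities on $(0,8)$ give
\[
\|c_m\|_2\le C\big(1+\|a^{(k)}\|_{L^2(0,8)}\big).
\]
Now expand
\[
(q-\xi)^{-m}=\sum_{l\ge0}\binom{-m}{l}(q-\xi_0)^l(\xi_0-\xi)^{-m-l}
\]
and apply Plancherel's theorem to each term. The resulting series converges because $R_0<R$. This proves \eqref{b12}.

\medskip\noindent\emph{Step 2: decomposition of $Dw$.}
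Let $\chi\in C_c^\infty$ satisfy $|\chi|\le C\theta$. Only three fixed functions $\chi$ will be used. Let $\chi^\flat$ be a smooth truncation of $\chi$ to the frequencies $|\xi|\le\frac1{64\eps}$, so that $|\chi-\chi^\flat|\le C\eps^{k+1}\langle y\rangle^{-2}$. By \eqref{system},
\[
\chi Dw=G+E,\qquad G=-\eps^{-1/2}\chi^\flat b_1F,\qquad E=-\eps^{-1/2}\big(\chi b_2F+(\chi-\chi^\flat)b_1F\big).
\]
Since $F\in L^2_+$, the Fourier transform of $G$ is supported in $[\frac1{64\eps},\infty)$. In particular, $\int G=0$. From \eqref{crude} and \eqref{b12} we get $\|G\|_2\le C\eps^{-1/2}S$ and $\|E\|_1\le C\sigma S$. Let $v=D^{-1}G\in H^1$. Then
\begin{equation}\label{vbounds}
\|E\|_1\le C\sigma S,\qquad\|v\|_2\le C\eps^{1/2}S,\qquad\|v\|_\infty\le CS,\qquad\langle Dv,v\rangle\ge0 .
\end{equation}
We abbreviate $\gamma=\sigma+\eps^{1/2}$, which is small when $\sigma_0$ is small.

\medskip\noindent\emph{Step 3: the term $\Re(\bar wDw)$ is almost nonnegative.}
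Take $\chi=\theta$ and put $v_0=\theta w-v$. Then $Dv_0=E+(D\theta)w$, so $\|v_0\|_\infty\le\|Dv_0\|_1\le CS$. Moreover,
\[
\int\theta^2\bar wDw=\langle Dv+E,v+v_0\rangle=\langle Dv,v\rangle+\langle v,E+(D\theta)w\rangle+\langle E,v+v_0\rangle .
\]
By \eqref{vbounds}, the real part of this expression is at least $-C\gamma S^2$.

\medskip\noindent\emph{Step 4: we have $S\le C|\mu_1|$.}
For $y\notin(\frac14,5)$, including the two endpoints,
\[
|D|(\theta^2)(y)=-\frac1\pi\int\frac{\theta(y')^2}{(y-y')^2}\,dy'\le-c\langle y\rangle^{-2}
\]
with $c>0$. By continuity, there is a compact interval $J$ with $[\frac12,4]\subset J\subset(\frac14,5)$ such that $|D|(\theta^2)\le C\mathbf 1_J-c\langle y\rangle^{-2}$ on $\R$, after decreasing $c$. We multiply the second equation in \eqref{system} by $\theta^2$ and integrate. With Step 3, this gives
\[
\|\theta F\|_2^2+\tfrac c2\|w/\langle y\rangle\|_2^2\le C\|w\|_{L^2(J)}^2+C\gamma S^2 .
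\]
Now apply Step 2 with $\chi$ equal to $1$ on $J$ and supported in $(\frac14,5)$. On $J$ we have $D(w-v)=E$. By \eqref{vbounds}, $w$ is within $C\gamma S$ of a constant in $L^2(J)$. That constant is within $C\gamma S$ of $\mu_1$. Hence
\[
S^2\le C|\mu_1|^2+C\gamma S^2,
\]
and $S\le C|\mu_1|$ if $\sigma_0$ is small enough.

\medskip\noindent\emph{Step 5: conclusion.}
The weights which define $\mu_1$ and $\mu_2$ both have integral one and are supported in $[\frac12,4]$. So $\mu_2-\mu_1=\int\chi Dw$ for a fixed smooth $\chi$ supported in $[\frac12,4]$. By Steps 2 and 4,
\[
|\mu_2-\mu_1|=\Big|\int E\Big|\le C\sigma S\le C\sigma|\mu_1| .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:core}}
Here constants may depend on $k$ and $\kappa$. Consider either of the two solutions of \eqref{system}--\eqref{side} constructed after Lemma \ref{lem:point}. For $N=2^j\kappa$ with $j\ge0$, the functions
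\[
w(Ny),\qquad a_N(y)=N^{-1/2}a(Ny),\qquad N^{1/2}f(Ny),\qquad N^{-2}Q(Ny)
\]
satisfy the same system with $\eps_N=\eps/N^2$ and $s=1/N\le K:=1/\kappa$. Since $\eps=1/(2t)$, the corresponding parameter in Lemma \ref{lem:block} is
\[
\sigma_N=(2t)^{\frac12-k}N^{1-2k}+N^{-k}\|u_0^{(k)}\|_{L^2(I_N)},
\]
where $I_N$ is an interval of length $16Nt$. It is covered by $CN$ intervals of length $t$. So \eqref{hyp} with $\Lambda=1$ gives
\[
\sigma_N\le C\delta N^{\frac12-k}.
\]
For small $\delta$, Lemma \ref{lem:block} applies for every such $N$ and yields $|\mu_{2N}|\le(1+C\sigma_N)|\mu_N|$. For large $N$ we have $|\mu_N|=1$, because $w$ is a constant of modulus one to the right of the support of $a$. Consequently,
\[
|\mu_N|^2\ge\prod_{l\ge0}(1+C\sigma_{2^lN})^{-2}\ge1-C\delta N^{\frac12-k}.
\]
The Cauchy--Schwarz inequality now gives
\[
\int\chi_0(y/N)\,(1-|w|^2)\,dy\le\big(1-|\mu_N|^2\big)\int\chi_0(y/N)\,dy\le C\delta N^{\frac32-k}.
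\]
Since $k\ge2$, we can sum over $N$. Let $\beta(y)=\sum_{j\ge0}\chi_0(y/(2^j\kappa))$. Using both solutions, we obtain
\[
\int\big(\beta(y)+\beta(-1-y)\big)(1-n)\,dy\le C\delta .
\]
The function $1-\beta(y)-\beta(-1-y)$ takes values in $[0,1]$ and vanishes outside $[-1-\kappa,\kappa]$. As $1-n\le1$, formula \eqref{ident} gives
\[
|u(t,x)|^2\le1+2\kappa+C\delta
\]
for almost every $x$. It remains to choose $\delta$ with $C\delta\le\kappa$.\qed

\section{Global well-posedness and growth}
\subsection{Proof of Theorem \ref{thm:gwp} and Corollary \ref{cor:ap}}
Uniqueness is Proposition \ref{prop:unique}.

\medskip\noindent\emph{Compactly supported data.}
Let $u_0\in C_c^\infty$ with $\|u_0\|_{H^2_{\ul}}\le R$, and let $u$ be the maximal $H^2$ solution given by (L). For $\Lambda_0\ge1$, the scaling \eqref{scaling} produces a datum of $H^2_{\ul}$ norm at most $CR\Lambda_0^{-1/2}$. Hence Lemma \ref{lem:apriori}(ii) bounds $\|u(t)\|_\infty$ by $C(R)$ for $|t|\le t_0(R)$.

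For $t_0\le|t|\le T$ we use
\begin{equation}\label{window}
\sup_x\|u_0^{(k)}\|_{L^2(x,\,x+\Lambda|t|)}^2\le(1+\Lambda|t|)\,\|u_0\|_{H^k_{\ul}}^2
\end{equation}
with $k=2$. It shows that \eqref{hyp} holds with $\kappa=1$ and some $\Lambda=\Lambda(R,T)$. Proposition \ref{prop:core} and Lemma \ref{lem:apriori}(i) then give, for $|t|\le T$ in the interval of existence,
\begin{equation}\label{H1bound}
\|u(t)\|_{H^1_{\ul}}\le C(R,T).
\end{equation}
Since $u(t)=U(t)u_0$, it follows from \eqref{conj} and \eqref{equiv} that $\|u(t)\|_{H^2}\le C(R,T)\|u_0\|_{H^2}$. By (L), the solution is global.

\medskip\noindent\emph{General data.}
Let $u_0\in H^k_{\ul}$ with $k\ge2$. Set $u_0^n=\theta(x/n)\,(\varphi_n*u_0)$, where $\varphi_n\ge0$ is a compactly supported mollifier and $0\le\theta\le1$ is a cutoff equal to $1$ near the origin. These data are bounded in $H^k_{\ul}$ and converge to $u_0$ locally uniformly.

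By \eqref{H1bound} and the equation, the solutions $u^n$ are bounded and equicontinuous on $[-T,T]\times\R$ for each $T$. A subsequence converges locally uniformly. By Lemma \ref{lem:ul}(ii), the limit is a global solution with datum $u_0$. It satisfies \eqref{H1bound}, after a change of the constant.

We have $\|u_0^n\|_\infty\le\|u_0\|_\infty$. For fixed $\Lambda|t|$, the supremum in \eqref{hyp} for $u_0^n$ exceeds the one for $u_0$ by at most $O(1/n)$. Thus, after halving $\delta$,
\begin{equation}\label{coreall}
\text{Proposition \ref{prop:core} holds for every }u_0\in H^k_{\ul}.
\end{equation}

\medskip\noindent\emph{Proof of (i).}
The regularity follows from Lemma \ref{lem:apriori}(i). For $|t|\ge1$, inequality \eqref{window} shows that \eqref{hyp} holds with $\Lambda=C|t|^{1/(2k-1)}$, where $C$ depends only on $k$ and $\|u_0\|_{H^k_{\ul}}$. Together with \eqref{H1bound} for $|t|\le1$, this gives \eqref{growth}.

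\medskip\noindent\emph{Proof of (ii).}
The compactness argument above applies to any sequence of data bounded in $H^2_{\ul}$, and uniqueness identifies the limit. This is the first statement.

Suppose now that $u_0^n\to u_0$ uniformly, but that $|u^n-u|(t_n,x_n)\ge c>0$ along a subsequence, with $|t_n|\le T$. After a further extraction, $u_0^n(\cdot+x_n)$ and $u_0(\cdot+x_n)$ converge locally uniformly to the same function. This contradicts the first statement.\qed

\begin{proof}[Proof of Corollary \ref{cor:ap}]
By Theorem \ref{thm:gwp}(ii), if $u_0(\cdot+x_n)$ converges uniformly, then so does $u(t,\cdot+x_n)$. Bochner's criterion shows that $u(t)$ is almost periodic. The same property is Favard's criterion for the inclusion of frequency modules; see \cite{Fi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}
The assumptions imply $u_0\in H^k_{\ul}$. By H\"older's inequality,
\[
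\sup_x\|u_0^{(k)}\|_{L^2(x,\,x+\Lambda|t|)}^2\le\Lambda^{1-\frac2p}\,\Gamma(t)^{2k-1+\frac2p}.
\]
So \eqref{hyp} holds with
\[
\Lambda=\max\big(\|u_0\|_\infty^2,\ (\delta|t|)^{-1/2},\ \delta^{-1}\Gamma(t)\big),
\]
and \eqref{coreall} gives \eqref{max2}.

Inequality \eqref{max1} is invariant under \eqref{scaling}, so we may assume $|t|=1$. Let $M=\|u_0\|_\infty^2+\Gamma(1)$. If $M\le1$, interpolation on unit intervals gives
\[
\|u_0\|_{H^2_{\ul}}\le C_k\big(\|u_0\|_\infty+\|u_0^{(k)}\|_p\big)\le C_kM^{1/2}.
\]
If $M$ is below a small constant depending on $k$, then \eqref{max1} follows from Lemma \ref{lem:apriori}(ii). Otherwise it follows from \eqref{max2}.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}
Fix a nonzero $\theta\in C_c^\infty$. For $t,N\ge1$, put $R=Nt$ and
\[
u_0(x)=R^{-1/2}\theta(x/R)\,\e^{-ix^2/4t}.
\]
Then $\|u_0^{(j)}\|_\infty\le C_jR^{-1/2}N^j$ for every $j$. Since $u(t)=U(t)u_0$, identity \eqref{conj} says that $|u(t,x)|^2dx$ is the spectral measure of $Y_t$ for the vector $u_0$.

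Multiplication by $\e^{ix^2/4t}$, followed by the unitary dilation of ratio $R$, sends $u_0$ to $\theta$ and $Y_t$ to $(2/N)L_\theta$. Let $\nu$ be the spectral measure of $L_\theta$ for the vector $\theta$, and fix $\ell>0$ with $\nu([-\ell,\ell])>0$. Then
\[
\int_{|x|\le2\ell/N}|u(t,x)|^2dx=\nu([-\ell,\ell]),\qquad\text{hence}\qquad\|u(t)\|_\infty^2\ge c_\theta N .
\]
If $t=N^{2k-1}$, these data are bounded in $C_b^k$, and $\|u(t)\|_\infty\ge c\,t^{1/(4k-2)}$. If $t=\e^N$, they are bounded in every $C_b^j$.

In either case, let $v_N$ be the datum and $t_N$ the time, for $N=1,2,\dots$, and let $M_0=\sup_N\|v_N\|_{C^2_b}$. By Theorem \ref{thm:gwp}(ii), there is a bounded interval $J_N$, containing the support of $v_N$ in its interior, with the following property. Every datum of $C^2_b$ norm at most $M_0$ which agrees with $v_N$ on $J_N$ has a solution with $\|u(t_N)\|_\infty^2\ge c_\theta N/2$. Choose $x_N$ so that the intervals $x_N+J_N$ are disjoint and tend to $+\infty$. Then $\sum_Nv_N(\cdot-x_N)$ is the required datum.\qed

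\section{The zero dispersion limit}
We prove Theorem \ref{thm:zd}. We may assume $t\ne0$.

\subsection{Uniform bounds}
We have $u^\eps(t,x)=\tilde u(t/\eps,x/\eps)$, where $\tilde u$ solves \eqref{CM} with $\tilde u_0(x)=u_0(\eps x)$. Fix $\Lambda>\|u_0\|_\infty^2$ and $\kappa\in(0,1]$. Then
\[
\sup_x\|\tilde u_0''\|^2_{L^2(x,\,x+\Lambda|t|/\eps)}\le\eps^3(1+\Lambda|t|)\,\|u_0\|_{H^2_{\ul}}^2 .
\]
For small $\eps$, the conditions \eqref{hyp} with $k=2$ therefore hold for $\tilde u$ at time $t/\eps$. By \eqref{coreall}, we obtain \eqref{zd1}. The bound for $u_0\in X^2$ is \eqref{max1} for $\tilde u$ with $k=p=2$.

If $u_0\in E_+$, the Poisson integral of $u^\eps(t)$ converges pointwise by \cite[Section 4]{Ch}. By \eqref{zd1}, the family $u^\eps(t)$ has weak-$*$ limit points, and they all have this limit as their Poisson integral. So they coincide.

\subsection{The limit of the density}
Let $\Im z=\eta>0$, $T=u_0\Pi\bar u_0$ and $\rho=|u_0|^2$. After rescaling, \eqref{formula} gives
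\[
\int\frac{|u^\eps(t,x)|^2}{|x-z|^2}\,dx=\Big\|f_z-2t\big(X+2t\eps D+2tT-z\big)^{-1}(\eps D+T)f_z\Big\|_2^2 .
\]
The operators $X+2t\eps D+2tT$ converge to $X+2tT$ on the core $\mathcal S$, hence in the strong resolvent sense. The right side therefore tends to $\|\phi\|_2^2$, where $\phi$ is the unique solution in $L^2$ of
\begin{equation}\label{limit}
(y-z)\phi+2tT\phi=u_0 .
\end{equation}

We solve \eqref{limit} by the classical scalar factorization for singular integral equations (compare \cite{Pi}). Set
\[
\ell(y)=-\int_0^{2t\rho(y)}\frac{ds}{y+s-z}\in H^1(\R),\qquad F_+=\e^{\Pi\ell},\qquad F_-=\e^{-(1-\Pi)\ell}.
\]
Then $F_+-1$ and $\overline{F_-}-1$ belong to $L^2_+$, and $F_+/F_-=(y-z)/(y+2t\rho-z)$. The function $\phi=u_0F_+/(y-z)$ satisfies $2t\bar u_0\phi=F_--F_+$. Hence $2t\Pi(\bar u_0\phi)=1-F_+$, and $\phi$ solves \eqref{limit}. Moreover,
\[
\Im(F_+\overline{F_-})=2t\Im(u_0F_+\bar\phi)=-2t\eta|\phi|^2 .
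\]
On the other hand, $F_+\overline{F_-}=\e^h$ with $h=2i\,\Pi(\Im\ell)$, and $\Im h=\Im\ell\in L^1$. The function $\e^h-1-h$ is a product of two elements of $L^2_+$, so its integral vanishes. We deduce that
\[
\|\phi\|_2^2=-\frac1{2t\eta}\int\Im\ell\,dy=\int_\R\int_0^{\rho(y)}\frac{d\lambda\,dy}{|y+2t\lambda-z|^2}.
\]
After the substitution $x=y+2t\lambda$, this says that the Poisson integral of $|u^\eps(t)|^2$ converges to that of the function \eqref{zd2}. Together with \eqref{zd1}, this gives the weak-$*$ convergence, and Theorem \ref{thm:zd} is proved.\qed

\end{document}
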